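\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mcal}{\mathcal}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ch}{ch}
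\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{The Friedlander-Mazur and Hodge Conjectures to Infinite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Suslin's conjecture on the Lawson homology of a smooth complex projective variety, which contains the Friedlander-Mazur vanishing conjecture, holds to infinite order. That is, the families of vector bundles and the homotopies which it predicts exist among bundles whose curvature has $(0,2)$-part at most $\eps$ and whose rank and curvature are $\eps^{-o(1)}$. We prove the same for the Hodge conjecture and show that this property characterizes Hodge classes. As an application, a rational class $\gamma$ of degree $2q$ is a Hodge class if and only if, for some $a$, the least mass of an integral cycle in the class $a\gamma+Ch^{q}$ exceeds Wirtinger's bound by $O(C^{-k})$ for every $k$. The conjectures themselves ask for the error to be zero, and we do not prove this.
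\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X\subseteq\P^{n}$ be a smooth connected complex projective variety of dimension $d$ and let $\mcal{Z}^{q}(X)$ be the topological group of its algebraic cycles of codimension $q$. The homotopy groups of this space are the Lawson homology groups of $X$. They are compared with topology by a cycle map
\begin{equation*}
\Phi:\pi_{i}\mcal{Z}^{q}(X)\to H^{2q-i}(X;\Z).
\end{equation*}
For $i=0$ the rational image of $\Phi$ is the subject of the Hodge conjecture. The Friedlander-Mazur conjecture \cite{FM} says that $\pi_{i}\mcal{Z}^{q}(X)=0$ for $i>2q$. Suslin's conjecture \cite{FHW} is the more precise statement that $\Phi$ is bijective for $i\geq q$ and injective for $i=q-1$.

With finite coefficients the last two conjectures follow from Voevodsky's theorem \cite{Vo}. Along these lines Heller and Voineagu \cite{HV} proved the analogue of the Friedlander-Mazur conjecture for the reduced cycle groups of a real variety, which are killed by $2$. With rational coefficients the conjectures are known for divisors, for zero-cycles and for special varieties \cite{FHW}. Beilinson \cite{Be} showed that Suslin's conjecture implies the standard conjectures.

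We do not prove any of the three conjectures. We prove that, for every $X$, the objects which they predict exist up to an error smaller than every negative power of their complexity.

To say what the error is we pass from cycles to vector bundles. By \cite{FW1, FW2} the group $\oplus_{q}\pi_{i}\mcal{Z}^{q}(X)_{\Q}$ is the rationalization of the semi-topological $K$-group $K^{sst}_{i}(X)$. Elements of $K^{sst}_{i}(X)$ are represented by maps $f:S^{i}\to\Mor(X,\Gr)$ into spaces of morphisms from $X$ to Grassmannians, and these maps can be taken smooth \cite{FG}. A class in the $q$th summand has a multiple of the form $f^{*}w-f_{0}^{*}w$. Here $f_{0}$ is the value of $f$ at the base point, and $w\in K_{0}(\Gr)$ has Chern character concentrated in degree $2q$. If the class is killed by $\Phi$, as it must be when $i>2q$, then $f$ can be chosen null-homotopic in the space of continuous maps $X\to\Gr$.

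\begin{definition}\label{def}
Let $M$ be a compact Riemannian manifold. A \textit{family} over $M$ is a Hermitian vector bundle on $X\times M$ with a unitary connection. Its \textit{size} is the sum of its rank and the supremum of the operator norm of its curvature. It is \textit{$\eps$-holomorphic} if on each fiber $X\times\{t\}$ the $(0,2)$-part of the curvature has norm at most $\eps$. An \textit{algebraic family} over $M$ is a vector bundle on the scheme $X\times\spec C^{\infty}(M)$, for instance one pulled back along a smooth map $M\to\Mor(X,\Gr)$.
\begin{enumerate}
\item A class in $K^{0}(X\times M)$ is \textit{holomorphic to infinite order} if for all small $\eps>0$ it is the difference of two $\eps$-holomorphic families of size $\eps^{-o(1)}$.
\item A difference $[F_{0}]-[F_{1}]$ of algebraic families is \textit{null-homotopic to infinite order} if for all small $\eps>0$ there are an algebraic bundle $G$ on $X$ and an $\eps$-holomorphic family over $M\times[0,1]$ of size $\eps^{-o(1)}$ whose ends are the holomorphic families $F_{0}\oplus G$ and $F_{1}\oplus G$.
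\end{enumerate}
\end{definition}

Our main theorem gives both halves of Suslin's conjecture in this sense.

\begin{theorem}\label{sus}
Let $X$ be a smooth complex projective variety of dimension $d$.
\begin{enumerate}
\item Let $\xi\in K^{-i}(X)\subseteq K^{0}(X\times S^{i})$ satisfy $\ch_{j}(\xi)=0$ for $j>q$. If $i\geq\min(q,d-1)$ then $\xi$ is holomorphic to infinite order.
\item Let $f:S^{i}\to\Mor(X,\Gr)$ be a smooth map which is null-homotopic in the space of continuous maps, and let $w\in K_{0}(\Gr)$ satisfy $\ch_{j}(w)=0$ for $j>q$. If $i\geq\min(q,d-1)-1$ then $f^{*}w-f_{0}^{*}w$ is null-homotopic to infinite order.
\end{enumerate}
\end{theorem}

In particular every class which should vanish according to Friedlander and Mazur has a multiple which is null-homotopic to infinite order. Taking $q$ large gives the ranges $i\geq d-1$ and $i\geq d-2$ of the semi-topological Quillen-Lichtenbaum conjecture \cite{FHW, FW3}, with integral coefficients.

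The bound on the size is what ties Definition \ref{def} to the complex structure of $X$. It singles out exactly the classes allowed by Hodge theory.

\begin{theorem}\label{hodge}
Let $M$ be a closed manifold. A class $\xi\in K^{0}(X\times M)$ is holomorphic to infinite order if and only if, for every $q$, the components of $\ch_{q}(\xi)$ in $H^{a,b}(X)\otimes H^{*}(M;\C)$ with $b>q$ are zero. If this condition fails, then any presentation of $\xi$ by $\eps$-holomorphic families has size at least $c\,\eps^{-1/d}$ for a constant $c>0$.

In particular $\xi\in K^{0}(X)$ is holomorphic to infinite order if and only if $\ch(\xi)$ is a sum of Hodge classes.
\end{theorem}

For a sphere $M$ the condition is that of Hodge's general conjecture in its original form, which Grothendieck disproved \cite{Gr}. So there can be no formal passage from infinite order to $\eps=0$.

Theorem \ref{hodge} has a counterpart for cycles. Let $h$ be the hyperplane class and $\omega$ the Fubini-Study form representing it. For $\alpha\in H^{2q}(X;\Q)$ in the image of integral cohomology put $p=d-q$ and
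\begin{equation*}
\ex(\alpha)=\min_{Z}\,\mathbf{M}(Z)-\frac{1}{p!}\int_{X}\alpha\,\omega^{p},
\end{equation*}
where $Z$ runs over the closed integral currents dual to $\alpha$ and $\mathbf{M}$ is the mass. Wirtinger's inequality gives $\ex(\alpha)\geq0$. By the theorems of King \cite{Ki} and Chow, equality holds exactly when $\alpha$ is the class of an effective algebraic cycle. The Hodge conjecture for a Hodge class $\gamma$ therefore says that $\ex(a\gamma+Ch^{q})=0$ for some positive integers $a$ and $C$. This approach to the conjecture goes back to Harvey-Knapp \cite{HK} and Lawson \cite{La}.

\begin{theorem}\label{mass}
Let $\gamma\in H^{2q}(X;\Q)$ with $0<q<d$. If $\gamma$ is a Hodge class then there is an integer $a>0$ such that
\begin{equation*}
\ex(a\gamma+Ch^{q})=O(C^{-k})\quad\text{for every }k
\end{equation*}
as the integer $C$ tends to infinity. If $\gamma$ is not a Hodge class then for every integral multiple $a\gamma\neq0$ there is a $c>0$ with $\ex(a\gamma+Ch^{q})\geq c/C$ for all $C\geq1$.
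\end{theorem}

The construction has three steps. First, after multiplication by a power of the Bott class of a torus, topological classes and algebraic families are the same thing. This is a smooth form of the theorem that inverting the Bott element in semi-topological $K$-theory gives topological $K$-theory \cite{FW3}. Second, we remove the torus by replacing its coordinates with Voiculescu's almost commuting unitary matrices of size $N$, as in the theory of almost flat bundles \cite{CGM, Lor}. This creates an error of order $1/N$. Third, we reduce the error to $N^{-k}$, with essentially the same rank, by first deforming the family along the quantum torus to order $k$.

By Goodwillie's theorem the obstruction to this deformation lies in cyclic homology, as in the work of Bloch-Esnault-Kerz \cite{BEK}. It is the cyclic homology of an abstract ring, which is very large. Our main technical result, Theorem \ref{fact}, replaces it by continuous cyclic homology at the price of passing to matrices of size $N^{o(1)}$. What remains of the obstruction is the Hodge condition.

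The closest earlier work is that of Wodzicki and Corti\~nas-Thom \cite{CT}. They show that after stabilization by suitable operator ideals, algebraic and topological $K$-theory differ by algebraic cyclic homology. In a similar spirit Clausen has proposed a modified Hodge conjecture in which vector bundles are replaced by nuclear modules. The fiber product in Proposition \ref{formal} is a variant of Karoubi's multiplicative $K$-theory \cite{Ka}, and the appendix is modeled on arguments of Clausen-Scholze about solid modules \cite{CS}. On the geometric side, Donaldson's approximately holomorphic submanifolds \cite{Do} come with a polynomial error, and L\^e \cite{Le} studied the norm of the $(0,2)$-curvature with a view to the Hodge conjecture.

The paper is organized as follows. In the second section we recall what we need about $K$-theory and cyclic homology. The third section compares algebraic and topological families. In the fourth section we deform families along the quantum torus. The fifth section contains the proofs of Theorems \ref{sus} and \ref{hodge}, and the sixth the proof of Theorem \ref{mass}. The elementary result on which Theorem \ref{fact} rests is proved in an appendix.

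\vskip 0.5cm
\textit{Notation:} We put $\F=\Q(\sqrt{-1})$. A sequence of nonnegative numbers indexed by $N\geq1$ is \textit{slow} if it is $O(N^{\delta})$ for every $\delta>0$, and \textit{negligible} if it is $O(N^{-k})$ for every $k$. Chain complexes are regarded as spectra, and fiber products of spectra are homotopy fiber products. Functions and forms are complex valued.

\section{$K$-theory and Cyclic Homology}

\subsection{Coefficients in an algebra}\label{coeff}
By an \textit{algebra} we mean an associative $\C$-algebra $R$ which is a filtered union of corners $eRe$, with $e$ idempotent. Homomorphisms need not preserve units.

For unital $R$ let $\Vect(X;R)$ be the exact category of quasi-coherent right $\mcal{O}_{X}\otimes_{\C}R$-modules which are finitely generated projective over each affine open set. For general $R$ we take the union over the corners. An object is generated by a coherent $\mcal{O}_{X}$-submodule, so for $j\gg0$ it is a quotient of some $\mcal{O}(-j)\otimes R^{r}$. Dually it is a subbundle of some $\mcal{O}(j)\otimes R^{r}$. As in \cite[\S\S2, 3]{TT} it follows that the bounded derived category of $\Vect(X;R)$ is $\Perf(X)\otimes_{\C}\Perf(R)$. Write $K(X;R)$ for its nonconnective $K$-theory spectrum.

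Fix a finite affine cover of $X$ and let $A$ range over the coordinate rings of the intersections of its members. The localization sequences of \cite{TT} remain exact after tensoring with $R$, so
\begin{equation*}
K(X;R)\simeq\holim_{A}K(A\otimes_{\C}R).
\end{equation*}

\subsection{Goodwillie's theorem}
Let $C(R)$ be the mixed complex of Hochschild chains of $R$ over $\F$. We use the model built from the faces and cyclic operators alone, which is functorial for nonunital maps \cite[\S\S1.4, 2.2]{Lo}. It is quasi-isomorphic to the corresponding complex over $\Q$. Put
\begin{equation*}
C(X;R)=\holim_{A}C(A\otimes_{\C}R).
\end{equation*}
Write $HH$, $HC$, $HN$, $HP$ for the associated Hochschild, cyclic, negative cyclic and periodic complexes. There is a fiber sequence $HC[1]\to HN\to HP$ and a natural Chern character $K\to HN$.

\begin{theorem}[Goodwillie]\label{good}
If $R\to R'$ is surjective with nilpotent kernel, then the fibers of $K(X;R)\to HN(X;R)$ and $K(X;R')\to HN(X;R')$ are equivalent.
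\end{theorem}

For unital $\Q$-algebras this is proved in \cite{Go, CW}; see also \cite[\S2]{CT}. The form above follows by adjoining units and taking the homotopy limit over $A$.

\subsection{Continuous cyclic homology}\label{cont}
A unital Fr\'echet algebra $\B$ is \textit{admissible} if its underlying space is a complemented subspace of the space $s$ of rapidly decreasing sequences. An example is $C^{\infty}(M)$ for a closed manifold $M$. Let $C^{c}(A,\B)$ be the mixed complex built from the spaces $A^{\otimes_{\C}(j+1)}\otimes_{\C}\B^{\hot(j+1)}$ and put $C^{c}(X;\B)=\holim_{A}C^{c}(A,\B)$. There is a natural map $C(X;\B)\to C^{c}(X;\B)$. We write $HN^{c}(X;\B)$ for the negative cyclic complex of the target. When $\B=C^{\infty}(M)$ we abbreviate the four continuous theories to $HH(M)$, $HC(M)$, $HN(M)$, $HP(M)$.

For a commutative algebra $R$ the Hochschild-Kostant-Rosenberg map is a natural map of mixed complexes $C(R)\to(\Omega^{*}_{R/\C},0,d)$. For a scheme $Y$ it turns the Chern character into a map
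\begin{equation}\label{dR}
K(Y)\to\prod_{q}R\Gamma(Y,\Omega^{\geq q}_{Y/\C})[2q].
\end{equation}
On $K_{0}$ the $q$th component is the de Rham class $\ch_{q}$, up to a nonzero constant \cite[\S8.3]{Lo}.

The same map identifies $C^{c}(A,C^{\infty}(M))$ with $(\Omega^{*}_{A}\otimes\Omega^{*}(M),0,d)$, by the theorems of Hochschild-Kostant-Rosenberg and Connes \cite{Co}. Using harmonic forms on $X$ we obtain, naturally in $M$,
\begin{equation}\label{model}
HN(M)\simeq\prod_{q}\bigoplus_{a,b}H^{a,b}(X)\otimes\Omega^{\geq q-a}(M)[2q-a-b].
\end{equation}
The complex $HP(M)$ is given by the same formula with the whole de Rham complex of $M$.

Let $K(M)$ be the \textit{connective} $K$-theory of the scheme $X\times\spec C^{\infty}(M)$, and let $K^{sm}(M)$ be the connective algebraic $K$-theory of the ring $C^{\infty}(X\times M)$. Thus $K^{sm}_{0}(M)=K^{0}(X\times M)$. Pullback along the canonical morphism of schemes gives a map $K(M)\to K^{sm}(M)$.

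For $U=\spec A$ consider the homomorphisms $A\otimes C^{\infty}(M)\to C^{\infty}(U\times M)$. They induce an equivalence from $HP(M)$ to the homotopy limit of the continuous periodic complexes of the algebras $C^{\infty}(U\times M)$. Indeed both sides compute the de Rham cohomology of $X\times M$ (see \cite{Pf} for Connes' theorem on open manifolds). We therefore have a natural commutative square
\begin{equation}\label{square}
\xymatrix{
K(M)\ar[r]\ar[d] & HN(M)\ar[d]\\
K^{sm}(M)\ar[r] & HP(M).
}
\end{equation}

\subsection{The Bott class}\label{bott}
An idempotent matrix $e$ over an admissible algebra $Q$ gives a homomorphism $b\mapsto b\otimes e$ from $\B$ to matrices over $\B\hot Q$. By Morita invariance it acts on all the theories above, compatibly with the maps between them. So does any formal integral combination of idempotents.

Let $\beta=[e]-[1]$ be a generator of $\widetilde{K}^{0}(\T^{2})$, where $e$ is a smooth idempotent of rank one on the torus. Its sign is fixed in Section \ref{matrices}. Multiplication by $\beta^{m}$ maps the square (\ref{square}) for $M$ to the square for $M\times\T^{2m}$.

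By the K\"unneth formula $\beta$ acts on $HH_{*}(M)$ as the product with $\operatorname{tr}(e)-1=0$. Since $HH_{j}(M)=0$ for $j<-d$, Connes' exact sequence shows that each group $HC_{j}(M)$ is killed by a power of $\beta$ independent of $M$.

\section{Algebraic and Topological Families}

\subsection{Comparison after multiplication by the Bott class}

\begin{lemma}\label{kill}
A power of $\beta$, independent of the closed manifold $M$, kills the kernel and cokernel of $K_{0}(M)\to K_{0}^{sm}(M)$ and the cokernel of $K_{1}(M)\to K_{1}^{sm}(M)$.
\end{lemma}
\begin{proof}
We represent a power of $\beta$ by a complex with affine support.

Embed $\P=\P^{n}(\C)$ in an open ball of $\T=\T^{2m}$, with $m$ so large that the normal bundle has a complex structure. Let $\varphi:\nu\to\P$ be a tubular neighborhood. For $\tau\in K^{0}(\T,\T\setminus\P)\cong K^{0}(\P)$ consider the class $(1\times\varphi)^{*}[\mcal{O}_{\Delta}]\cdot\tau$ on $\P\times\T$. It is supported on the diagonal copy of $\P$, and as a function of $\tau$ it is a Thom isomorphism for this submanifold. The submanifold is isotopic to $\P\times\{pt\}$. We can therefore choose $\tau$ so that this class is $\beta^{m}$ in $K^{0}(\P\times\T)$. Represent $\tau$ by a complex of smooth bundles on $\T$ which is exact off $\P$.

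Let $R=C^{\infty}(\T)$ and let $R'$ be the ring of germs along $\P$. It is both a quotient and a localization of $R$. A function vanishing near $\P$ acts null-homotopically on $\tau$, so $\tau\simeq\tau\otimes_{R}R'$. The map $\varphi$ defines a morphism $\spec R'\to\P^{n}$, whose graph $\Gamma$ is a closed subscheme of $\P^{n}_{R}$. Put $\mcal{K}=\mcal{O}_{\Gamma}\otimes\tau$.

This complex is perfect. To see this, choose $\chi\in R$ supported in $\nu$ and equal to $1$ near $\P$. Over $R[1/(1-\chi)]$ the complex is zero. Over $R[1/\chi]$ the map $\varphi$ defines a section of projective space, and $\mcal{K}$ is the product of $\tau$ with the structure sheaf of this section. By the projective bundle theorem $K_{0}(\P^{n}_{R})\cong K^{0}(\P\times\T)$, and so $[\mcal{K}]=\beta^{m}$ in $K_{0}(\P^{n}_{R})$.

Now consider the morphisms
\begin{equation*}
Y^{sm}=\spec C^{\infty}(X\times M\times\T)\to Y=X\times\spec C^{\infty}(M\times\T)\to\P^{n}_{R}.
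\end{equation*}
Let $\iota:Z\to Y$ and $\iota:Z^{sm}\to Y^{sm}$ be the derived pullbacks of $\Gamma$. Both $Z$ and $Z^{sm}$ are affine. The functor $\mcal{V}\mapsto\iota_{*}\mcal{V}\otimes\tau$ takes the structure sheaf to the pullback of $\mcal{K}$, hence it preserves perfect complexes. It defines compatible maps
\begin{equation*}
\kappa:K_{j}(Z)\to K_{j}(M\times\T),\qquad\kappa:K_{j}(Z^{sm})\to K_{j}^{sm}(M\times\T),
\end{equation*}
and the projection formula gives $\kappa(x|_{Z})=x\beta^{m}$ for $x\in K_{j}(M)$. The same formula holds for $x\in K_{j}^{sm}(M)$ and $Z^{sm}$.

For $j\leq1$ the groups $K_{j}(Z)$ and $K_{j}(Z^{sm})$ depend only on the underlying classical rings. These are quotients of $C^{\infty}(M\times\T)$ and $C^{\infty}(X\times M\times\T)$ by ideals whose zero set is a copy of $X\times M$. Each is therefore a quotient of the ring of germs along $X\times M$, and maps onto $C^{\infty}(X\times M)$ with kernel its Jacobson radical. Since bundles on $X\times M$ extend to a neighborhood, we conclude that
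\begin{equation*}
K_{0}(Z)\cong K_{0}(Z^{sm})\cong K_{0}^{sm}(M).
\end{equation*}
Together with the formulas for $\kappa$ this proves both statements about $K_{0}$.

Invertible matrices lift modulo the radical, so any $x\in K_{1}^{sm}(M)$ lifts to some $\tilde{x}\in K_{1}(Z)$. On $Z^{sm}$ the classes $x$ and $\tilde{x}$ differ by a unit $u$ congruent to $1$ modulo the radical. Hence $x\beta^{m}$ and the image of $\kappa(\tilde{x})$ differ by $\kappa(u)$. Let $\theta:S^{1}\to[0,1]$ be smooth and surjective. Applying $\kappa$ for $M\times S^{1}$ to the unit $1+\theta(u-1)$ shows that $\kappa(u)$ is trivial in topological $K$-theory. A null-homotopic smooth matrix of determinant $1$ is a product of elementary matrices \cite[\S7]{Mi}. Thus $\kappa(u)$ is the class of a null-homotopic unit. Its product with $\beta$ is null-homotopic of determinant $1$, hence zero.
\end{proof}

\subsection{The Hodge obstruction}
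Let $S\subseteq M$ be a closed submanifold of a closed manifold, possibly empty. A point of
\begin{equation*}
\mcal{T}(M,S)=K^{sm}(M)\times_{K^{sm}(S)}K(S)
\end{equation*}
is a topological family over $M$ which is algebraic over $S$. By (\ref{square}) it has a Chern character in $\mcal{H}(M,S)=HP(M)\times_{HP(S)}HN(S)$.

Consider the summand of (\ref{model}) indexed by $(q,a,b)$. There $\mcal{H}(M,S)$ is the tensor product of $H^{a,b}(X)$ with the complex of forms on $M$ whose components of degree less than $q-a$ restrict to zero on $S$. Its $\pi_{0}$ is the cohomology in degree $i=2q-a-b$. If $b\leq q$ then $i\geq q-a$, and every cocycle comes from $HN(M)$. If $b>q$ then the cohomology of the complex of forms is $H^{i}(M,S;\C)$, and $HN_{0}(M)$ contributes nothing. So the cokernel of $HN_{0}(M)\to\pi_{0}\mcal{H}(M,S)$ is
\begin{equation}\label{obs}
\bigoplus_{q}\;\bigoplus_{a,\;b>q}H^{a,b}(X)\otimes H^{2q-a-b}(M,S;\C).
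\end{equation}

\begin{definition}
The \textit{Hodge obstruction} of $t\in\pi_{0}\mcal{T}(M,S)$ is its image $o(t)=\sum_{q}o_{q}(t)$ in (\ref{obs}).
\end{definition}

When $S$ is empty, $t$ is a class in $K^{0}(X\times M)$, and $o(t)=0$ is the condition of Theorem \ref{hodge}.

Suppose that $f:X\times M\to\Gr$ is smooth and that its restriction to $X\times S$ comes from a smooth map $S\to\Mor(X,\Gr)$. Then $f$ gives compatible morphisms to $\Gr$ from $\spec C^{\infty}(X\times M)$ and from $X\times\spec C^{\infty}(S)$. A class $w\in K_{0}(\Gr)$ thus defines $f^{*}w\in\pi_{0}\mcal{T}(M,S)$.

\begin{lemma}\label{range}
If $\ch_{j}(w)=0$ for $j>q$ and $H^{i}(M,S;\C)=0$ for $i<\min(q,d-1)$, then $o(f^{*}w)=0$.
\end{lemma}
\begin{proof}
By naturality of (\ref{dR}), the image of $f^{*}w$ in $\pi_{0}\mcal{H}(M,S)$ is obtained by pulling back $\ch(w)\in\prod_{j}H^{2j}(\Gr,\Omega^{\geq j})$. Pullback of forms respects the index $j$, so $o_{j}=0$ for $j>q$. A nonzero term of $o_{j}$ with $j\leq q$ has $j<b\leq d$. It involves the degree $i=2j-a-b<j\leq\min(q,d-1)$, where the relative cohomology is zero.
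\end{proof}

\begin{proposition}\label{formal}
Let $t\in\pi_{0}\mcal{T}(M,S)$ have components $\xi\in K^{0}(X\times M)$ and $x\in K_{0}(S)$, and suppose that $o(t)=0$. Then there are an integer $m\geq1$ and classes
\begin{equation*}
z\in\pi_{0}\big(HN(M)\times_{HN(S)}K(S)\big),\qquad y\in K_{0}(M\times\T^{2m})
\end{equation*}
such that $z$ lies over $x$, the class $z\beta^{m}$ is the image of $y$, and the topological class of $y$ is $\xi\beta^{m}$.
\end{proposition}
\begin{proof}
Put $\mcal{D}(M)=K^{sm}(M)\times_{HP(M)}HN(M)$ and let $\mcal{C}(M)$ be the cofiber of $K(M)\to\mcal{D}(M)$. There is a fiber sequence
\begin{equation*}
HC(M)[1]\to\mcal{C}(M)\to\operatorname{cofib}\big(K(M)\to K^{sm}(M)\big).
\end{equation*}
By Section \ref{bott} and Lemma \ref{kill}, a power of $\beta$ kills $\pi_{0}\mcal{C}$ and $\pi_{1}\mcal{C}$.

Since $o(t)=0$, the class $t$ lifts to a class $\hat{t}$ in $\pi_{0}$ of
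\begin{equation*}
\mcal{T}(M,S)\times_{\mcal{H}(M,S)}HN(M)\simeq\mcal{D}(M)\times_{\mcal{D}(S)}K(S).
\end{equation*}
The cofiber of the map from $K(M)$ to this spectrum is the fiber of $\mcal{C}(M)\to\mcal{C}(S)$. Its $\pi_{0}$ lies between $\pi_{1}\mcal{C}(S)$ and $\pi_{0}\mcal{C}(M)$ in an exact sequence, so it is killed by some $\beta^{m}$. Hence $\hat{t}\beta^{m}$ is the image of a class $y$. Take $z$ to be the image of $\hat{t}$ under $\mcal{D}\to HN$.
\end{proof}

\section{Deformation along the Quantum Torus}

\subsection{Slow matrices}
Let $\B$ be admissible. Consider the sequences $(b_{N})$ of infinite matrices over $\B$ such that $b_{N}$ vanishes outside an upper left corner of slow size and, for every continuous seminorm on $\B$, the largest seminorm of an entry of $b_{N}$ is slow. They form an algebra. Let $\sM\B$ be its quotient by the ideal of sequences for which all these maxima are negligible. Constant $1\times1$ matrices give a homomorphism $\B\to\sM\B$.

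\begin{theorem}\label{fact}
Up to a natural quasi-isomorphism of mixed complexes, the map $C(X;\B)\to C(X;\sM\B)$ factors through $C^{c}(X;\B)$, naturally in $\B$.
\end{theorem}
\begin{proof}
We use the notation of the appendix. Fix $A$, and for a slow set $P$ put $R(P)=A\otimes_{\C}\B(P)$. We define three mixed complexes, each functorial for injections of slow sets by extension by zero.
\begin{enumerate}
\item $D'(P)$ is the mixed complex over $\F$ of the category whose objects are the subsets $E\subseteq P$ and in which the morphisms from $E$ to $E'$ are $R(E\cap E')$.
\item $D(P)$ is the mixed complex of $R(P)$ over the ring $\F_{P}$.
\item $D^{c}(P)$ is built from the spaces $A^{\otimes_{\C}(j+1)}\otimes_{\C}\B^{\hot(j+1)}(P)$.
\end{enumerate}
There are evident maps $D'\to D\to D^{c}$.

The first is a quasi-isomorphism. Indeed every object is a retract of $P$, so $D'(P)\simeq C(R(P))$. Moreover $\F_{P}$ is a filtered union of separable $\F$-algebras, so $C(R(P))\simeq D(P)$ by \cite[1.2.13]{Lo}.

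Choose a $\C$-basis of $A$. In each degree the second map is then a direct sum of maps of systems $\B\otimes\cdots\otimes\B\to\B\hot\cdots\hot\B$. These are equivalences by Proposition \ref{tensor} and induction. Hence the map of homotopy coinvariants $(D'_{\infty})_{h\Pi}\to(D^{c}_{\infty})_{h\Pi}$ is a quasi-isomorphism.

Order the group $\Pi$ lexicographically and let $P\subseteq\Pi$ be a slow set. To a morphism $r:E\to E'$ attach the following sequence of matrices. For each $p\in E_{N}\cap E'_{N}$ the $N$th matrix has the entry $r(p)$, in the row given by the position of $p$ in $E'_{N}$ and the column given by its position in $E_{N}$. All other entries are zero. This rule respects composition and defines a map of mixed complexes $D'(P)\to C(A\otimes\sM\B)$. It does not change when $P$ is enlarged or translated, so it induces a map on $(D'_{\infty})_{h\Pi}$.

Constant sequences on the slow set $\{0\}$ now give a commutative diagram
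\begin{equation*}
\xymatrix{
C(A\otimes\B)\ar[r]\ar[d] & (D'_{\infty})_{h\Pi}\ar[r]\ar[d]^{\simeq} & C(A\otimes\sM\B)\\
C^{c}(A,\B)\ar[r] & (D^{c}_{\infty})_{h\Pi}. &
}
\end{equation*}
The top row is induced by $\B\to\sM\B$, and the diagram is strictly natural in $A$ and $\B$. Take the homotopy limit over $A$.
\end{proof}

\subsection{Lifting to all orders}
Let $u_{1},v_{1},\dots,u_{m},v_{m}$ be the unitary coordinates on $\T^{2m}$. Let $Q_{k}$ be the space $C^{\infty}(\T^{2m})[\hbar]/\hbar^{k}$ with the product
\begin{equation}\label{star}
u^{a}v^{b}\star u^{a'}v^{b'}=\exp(2\pi\sqrt{-1}\,\hbar\,b\cdot a')\,u^{a+a'}v^{b+b'}.
\end{equation}
This product is given by bidifferential operators. Hence $Q_{k}$ and $\B_{k}(M)=C^{\infty}(M)\hot Q_{k}$ are admissible, and $\B_{1}(M)=C^{\infty}(M\times\T^{2m})$. The class $\beta^{m}$ is an alternating sum of idempotents over $Q_{1}$. Lift each of them along the nilpotent extension $Q_{k}\to Q_{1}$ and call the resulting sum $\beta_{k}$.

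\begin{proposition}\label{lift}
In the situation of Proposition \ref{formal} there is for every $k$ a class $y_{k}\in K_{0}(X;\sM\B_{k}(M))$ which reduces modulo $\hbar$ to the image of $y$ and restricts over $S$ to the image of $x\beta_{k}$.
\end{proposition}
\begin{proof}
Put
\begin{align*}
\mcal{F}_{k}&=HN^{c}(X;\B_{k}(M))\times_{HN^{c}(X;\B_{k}(S))}K(X;\B_{k}(S)),\\
\mcal{F}'_{k}&=HN(X;\sM\B_{k}(M))\times_{HN(X;\sM\B_{k}(S))}K(X;\sM\B_{k}(S)).
\end{align*}
Theorem \ref{fact} gives maps $\mcal{F}_{k}\to\mcal{F}'_{k}$. They are compatible with reduction modulo $\hbar$ and with the maps from the $K$-theory over $M$. The class $z\beta_{k}\in\pi_{0}\mcal{F}_{k}$ reduces to $z\beta^{m}$, which is the image of $y$. So $z\beta_{k}$ and $y$ have the same image in the lower right corner of the square
\begin{equation*}
\xymatrix{
K(X;\sM\B_{k}(M))\ar[r]\ar[d] & \mcal{F}'_{k}\ar[d]\\
K(X;\sM\B_{1}(M))\ar[r] & \mcal{F}'_{1}.
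}
\end{equation*}
The homomorphisms $\sM\B_{k}\to\sM\B_{1}$ are surjective with nilpotent kernel, both for $M$ and for $S$. By Theorem \ref{good} the horizontal fibers are equivalent. The square is therefore homotopy cartesian, and this gives $y_{k}$.
\end{proof}

\section{Approximation Theorem}

\subsection{Almost commuting matrices}\label{matrices}
Let $W$ be a compact manifold, possibly with boundary. Consider the sequences $(a_{N})$ of smooth matrix valued functions on $W$ which are supported in an upper left corner of size at most $N^{m+o(1)}$ and all of whose $C^{r}$-norms are slow. Here matrices are measured in the operator norm. Let $\Lambda_{k}(W)$ be the quotient of this algebra by the ideal of sequences all of whose $C^{r}$-norms are at most $N^{-k+o(1)}$.

Let $U_{j},V_{j}$ be the clock and shift matrices acting on the $j$th factor of $(\C^{N})^{\otimes m}$. They are unitary and satisfy $V_{j}U_{j}=\exp(2\pi\sqrt{-1}/N)U_{j}V_{j}$. Define $\Op_{N}$ on Fourier series by $\hbar^{j}u^{a}v^{b}\mapsto N^{-j}U^{a}V^{b}$. Taylor's formula for the exponential in (\ref{star}) gives
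\begin{equation*}
\|\Op_{N}f\|\leq|f|,\qquad\|\Op_{N}(f)\Op_{N}(g)-\Op_{N}(f\star g)\|\leq N^{-k}|f||g|
\end{equation*}
for a continuous norm $|\cdot|$ on $Q_{k}$ independent of $N$. Applying $\Op_{N}$ to the entries of the $N$th matrix therefore defines a homomorphism
\begin{equation*}
\Op:\sM\B_{k}(W)\to\Lambda_{k}(W).
\end{equation*}

If $(e_{N})$ represents an idempotent of $\Lambda_{k}(W)$, then for large $N$
\begin{equation}\label{idem}
\tfrac{1}{2}+(e_{N}-\tfrac{1}{2})\big(1+4(e_{N}^{2}-e_{N})\big)^{-1/2}
\end{equation}
is a true idempotent, and these idempotents represent the same element. Taking their images defines a homomorphism
\begin{equation*}
\ind:K_{0}(\Lambda_{k}(W))\to\prod_{N}K^{0}(W)\Big/\bigoplus_{N}K^{0}(W),
\end{equation*}
which factors through $K_{0}(\Lambda_{1}(W))$. When $W$ is a point $\ind$ is injective. Indeed an idempotent of slow norm is equivalent in $\Lambda_{k}$ to an orthogonal projection, and hence to a diagonal one.

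For $m=1$ the Bott invariant $\ind\Op(\beta)$ of the clock and shift matrices is $\pm1$ \cite{Lor, EL}. We fix the sign of $\beta$ so that it is $1$. Taking tensor products gives $\ind\Op(\beta^{m})=1$. Consequently $\Op(\beta_{k})\in K_{0}(\Lambda_{k}(pt))$ is the class of the constant idempotent of rank one.

\subsection{From modules to connections}
A \textit{$\dbar$-pair} over $W$ consists of an idempotent $e\in\Lambda_{k}(X\times W)$ and a $(0,1)$-form $a=eae$ along $X$ with coefficients in $\Lambda_{k}(X\times W)$, such that $(e\dbar+a)^{2}=0$ on the image of $e$.

Let $\mcal{E}\in\Vect(X;\Lambda_{k}(W))$. The sections of $\mcal{E}\otimes_{\mcal{O}_{X}}C^{\infty}_{X}$ form a finitely generated projective module over $C^{\infty}(X)\otimes\Lambda_{k}(W)$, with the operator $1\otimes\dbar$. Extending scalars to $\Lambda_{k}(X\times W)$ gives a $\dbar$-pair, well defined up to isomorphism. This construction is exact. In particular $\ind$ is defined on $K_{0}(X;\Lambda_{k}(W))$, with values in sequences of elements of $K^{0}(X\times W)$.

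\begin{lemma}\label{conn}
A $\dbar$-pair $(e,a)$ gives for large $N$ a family $E_{N}$ over $W$ of class $\ind(e)$ which has size at most $N^{m+1}$ and is $N^{1-k}$-holomorphic. Suppose that near the boundary of $W$ the pair is given by a sequence of holomorphic families. Then $E_{N}$ can be chosen to agree with these on the boundary.
\end{lemma}
\begin{proof}
Choose representatives $e_{N}$ and $a_{N}$. In the second case use a cutoff function to make them equal to the given ones near the boundary. By (\ref{idem}) we may assume that $e_{N}$ is idempotent. Let $E_{N}$ be its image, with the induced metric and the operator $\dbar_{N}=e_{N}\dbar+e_{N}a_{N}e_{N}$. Then $\|\dbar_{N}^{2}\|\leq N^{-k+o(1)}$.

The orthogonal projection onto $E_{N}$ is $\pi_{N}=e_{N}(e_{N}+e_{N}^{*}-1)^{-1}$. The inverse has norm at most $1$, because
\begin{equation*}
(e_{N}+e_{N}^{*}-1)^{2}=1+(e_{N}-e_{N}^{*})^{*}(e_{N}-e_{N}^{*}).
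\end{equation*}
So all $C^{r}$-norms of $\pi_{N}$ are slow, and $\dbar_{N}=\pi_{N}\dbar+b_{N}$ for a form $b_{N}$ with slow $C^{r}$-norms. The unitary connection $\pi_{N}d+b_{N}-b_{N}^{*}$ has slow curvature, whose $(0,2)$-part is $\dbar_{N}^{2}$.
\end{proof}

Call two $\dbar$-pairs over $S$ \textit{concordant} if there is a pair over $S\times[0,1]$ equal to them near the two ends. This is an equivalence relation.

Isomorphic pairs are concordant. Indeed, by Whitehead's lemma an isomorphism is realized by a product of elementary matrices, and such a product is joined to $1$ by a path of gauge transformations. An extension of pairs is concordant to the direct sum, since we can split it as a module and scale the off-diagonal part of the operator to zero. Consequently $K_{0}(X;\Lambda_{k}(S))$ maps to the group completion of the monoid of concordance classes of pairs coming from $\Vect(X;\Lambda_{k}(S))$.

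\subsection{Proofs of the main theorems}

\begin{theorem}\label{approx}
Let $t\in\pi_{0}\mcal{T}(M,S)$ have components $\xi$ and $x$, and suppose that $o(t)=0$. Then there is an integer $m$ such that for every $k$ there is a class $\xi_{k}\in K_{0}(X;\Lambda_{k}(M))$ with $\ind\xi_{k}=\xi$ and $\xi_{k}|_{S}=x$.
\end{theorem}
\begin{proof}
Put $\xi_{k}=\Op(y_{k})$, with $y_{k}$ as in Proposition \ref{lift}. Its restriction to $S$ is $x\cdot\Op(\beta_{k})=x$. Its index depends only on its image in $K_{0}(\Lambda_{1}(X\times M))$. This image is obtained by applying $\Op$ to the topological class $\xi\beta^{m}$ of $y$. Hence $\ind\xi_{k}=\xi\cdot\ind\Op(\beta^{m})=\xi$.
\end{proof}

It is essential that $m$ does not depend on $k$. Given $\eps$, take $N=\lceil\eps^{-1/(k-1)}\rceil$ in Lemma \ref{conn}. We obtain $\eps$-holomorphic families of size $O(\eps^{-(m+1)/(k-1)})$. Since $k$ is arbitrary, we can achieve size $\eps^{-o(1)}$.

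\begin{proof}[Proof of Theorem \ref{hodge}]
If the condition on $\ch(\xi)$ holds, apply Theorem \ref{approx} with $S$ empty. Write $\xi_{k}$ as a difference of two objects of $\Vect(X;\Lambda_{k}(M))$ and apply Lemma \ref{conn} to each.

Conversely suppose that $\ch_{q}(\xi)$ has a nonzero component with $b>q$, so that $q<d$. Let $F$ be the curvature of an $\eps$-holomorphic family of size at most $L$, with $L\geq1$. Every term of $\operatorname{tr}F^{q}$ containing $b$ antiholomorphic differentials along $X$ has a factor of type $(0,2)$. This part of $\operatorname{tr}F^{q}$ is therefore $O(L^{q}\eps)$. Pair it with the product of a closed form of type $(d-a,d-b)$ on $X$ and a cycle in $M$ which detects the component. We find that $L^{d}\eps$ is bounded below for any presentation of $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sus}]
In (1), a component of $\ch_{j}(\xi)$ in $H^{a,b}(X)\otimes H^{i}(S^{i})$ with $b>j$ would have $i=2j-a-b<j\leq\min(q,d-1)$. So there is none, and Theorem \ref{hodge} applies.

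For (2) let $S=S^{i}$ be the equator of $M=S^{i+1}$. The null-homotopy extends $f$ to a smooth map $X\times M\to\Gr$. The relative cohomology of $(M,S)$ is concentrated in degree $i+1$, so $o(f^{*}w)=0$ by Lemma \ref{range}. By Theorem \ref{approx} the image of $f^{*}w$ in $K_{0}(X;\Lambda_{k}(S))$ extends over $M$.

The inclusion $S\to M$ is smoothly homotopic to the constant map at the base point. Hence $f^{*}w-f_{0}^{*}w$ vanishes in the group completion of the monoid of concordance classes. Write this class as $[F_{0}]-[F_{1}]$. Then $F_{0}\oplus\mcal{E}$ is concordant to $F_{1}\oplus\mcal{E}$ for some $\mcal{E}\in\Vect(X;\Lambda_{k}(S))$.

By Section \ref{coeff} there is an exact sequence $0\to\mcal{E}'\to\mcal{G}\to\mcal{E}\to0$ in which $\mcal{G}$ is given by a sequence of bundles $G_{N}=\mcal{O}(-j)^{r_{N}}$ on $X$. Adding $\mcal{E}'$ shows that $F_{0}\oplus\mcal{G}$ is concordant to $F_{1}\oplus\mcal{G}$. Apply Lemma \ref{conn} to this concordance.
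\end{proof}

\section{Almost Holomorphic Cycles}

In this section $M$ is a point and $\Lambda_{k}=\Lambda_{k}(pt)$. A product of Grassmannians is given the invariant K\"ahler metric in the class $H$ of its Pl\"ucker-Segre embedding.

\begin{lemma}\label{gauss}
Let $\mcal{E}\in\Vect(X;\Lambda_{k})$ be a subbundle of a trivial bundle. For large $N$ there is a smooth map $\phi_{N}$ from $X$ to a Grassmannian of subspaces of a space of dimension at most $N^{m+o(1)}$, such that the tautological bundle pulls back to $\ind\mcal{E}$ and
\begin{equation*}
|d\phi_{N}|\leq N^{m},\qquad|\dbar\phi_{N}|\leq N^{m-k}.
\end{equation*}
\end{lemma}
\begin{proof}
Choose algebraic projections $e_{\alpha}$ onto $\mcal{E}$ over the members of an affine cover, and a subordinate partition of unity $\rho_{\alpha}$. Since $e_{\alpha}e_{\alpha'}=e_{\alpha'}$, the element $e=\sum\rho_{\alpha}e_{\alpha}$ is idempotent and satisfies $(1-e)\dbar e=0$.

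Let $e_{N}$ and $\pi_{N}$ be as in Lemma \ref{conn}, and let $\phi_{N}$ send a point to the image of $\pi_{N}$. Its differential is $(1-\pi_{N})d\pi_{N}$, which has slow operator norm. Since $\pi_{N}=e_{N}\pi_{N}$, the antilinear part is
\begin{equation*}
(1-\pi_{N})\dbar\pi_{N}=(1-\pi_{N})(1-e_{N})(\dbar e_{N})\pi_{N},
\end{equation*}
of operator norm at most $N^{-k+o(1)}$. The metric of the Grassmannian is a constant multiple of the Hilbert-Schmidt norm, and passing to it costs a factor $N^{m/2+o(1)}$.
\end{proof}

For a real $2q$-covector $\nu$ on $X$ put $W(\nu)=|\nu|-\langle\nu,\omega^{q}/q!\rangle$. If $Z$ is a closed integral current with unit conormal $\nu$, then
\begin{equation}\label{W}
\mathbf{M}(Z)-\frac{1}{p!}\int_{Z}\omega^{p}=\int W(\nu)\,d\|Z\|.
\end{equation}

\begin{lemma}\label{crofton}
Let $\Sigma$ be an effective algebraic cycle of codimension $q$ on a product of Grassmannians $\G$. Let $\phi:X\to\G$ be smooth with $|d\phi|\leq L$ and $|\dbar\phi|\leq\eps\leq L$. Then
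\begin{equation*}
\ex(\phi^{*}[\Sigma])\leq c\,L^{2q-1}\eps\,\frac{\vol\Sigma}{\vol\G},
\end{equation*}
where $c$ depends only on $X$.
\end{lemma}
\begin{proof}
A product of unitary groups acts transitively on $\G$ by holomorphic isometries. Give it the Haar probability measure. The map $(x,g)\mapsto g^{-1}\phi(x)$ is a submersion, so the preimage of $\Sigma$ is a closed integral current. For almost every $g$ its slice $Z_{g}=\phi^{-1}(g\Sigma)$ is a closed integral current dual to $\phi^{*}[\Sigma]$ \cite[4.3]{Fe}.

The coarea formula for the two projections of this preimage gives
\begin{equation*}
\int\Big(\int W(\nu)\,d\|Z_{g}\|\Big)dg=\int_{X}\Big(\int W(\phi^{*}\nu)\,d\mu_{\phi(x)}(\nu)\Big)dx.
\end{equation*}
Here $\mu_{y}$ is a measure, independent of $\phi$, on the unit conormals at $y$ of the translates of $\Sigma$ through $y$. The same formula for the identity map of $\G$, with $|\nu|$ in place of $W(\nu)$, shows that $\mu_{y}$ has total mass $\vol\Sigma/\vol\G$.

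Each such $\nu$ is the conormal of a complex subspace. Its pullback by the complex linear part of $d\phi$ is a nonnegative multiple of such a conormal, so $W$ vanishes on it. This pullback differs from $\phi^{*}\nu$ by $O(L^{2q-1}\eps)$, and $W$ is Lipschitz. So the average of (\ref{W}) over the cycles $Z_{g}$ satisfies the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
Let $\gamma$ be a Hodge class. Choose $\xi\in K^{0}(X)$ with $\ch(\xi)=a'\gamma$ for an integer $a'>0$, and put $a=q!\,a'$. Let $\xi_{k}$ be as in Theorem \ref{approx}.

For $j\geq0$ the bundle $\mcal{O}(-j)$ is a subbundle of a trivial bundle. By Section \ref{coeff} we can therefore write $\xi_{k}=[\mcal{E}_{1}]-[\mcal{E}_{2}]$ with both terms subbundles of trivial bundles. Let $\mcal{Q}$ be the sum of the two quotient bundles, and choose $j\geq0$ such that $\mcal{E}_{3}=\mcal{Q}(-j)$ is also a subbundle of a trivial bundle.

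Lemma \ref{gauss} applied to $\mcal{E}_{1},\mcal{E}_{2},\mcal{E}_{3}$ gives maps $\phi_{N}:X\to\G$ to a product of three Grassmannians, of dimension $D\leq N^{3m}$. By the choice of $\mcal{E}_{3}$ we have $\phi_{N}^{*}H=jr_{N}h$, where $r_{N}$ is the rank of $\ind\mcal{Q}$.

Let $T_{1},T_{2}$ be the first two tautological bundles. By the Murnaghan-Nakayama rule $q!\ch_{q}(T_{1}-T_{2})$ is a signed sum of distinct Schubert classes. Every Schubert class of codimension $q$ occurs in $H^{q}$ with a positive coefficient. Hence $H^{q}+q!\ch_{q}(T_{1}-T_{2})$ is the class of an effective cycle $\Sigma$ with $\deg\Sigma\leq2\deg\G$. It follows that $\vol\Sigma/\vol\G\leq2D^{q}$.

We have $\phi_{N}^{*}[\Sigma]=a\gamma+(jr_{N})^{q}h^{q}$, and $(jr_{N})^{q}\leq N^{2mq}$ for large $N$. Adding linear sections does not increase the excess. Lemma \ref{crofton} therefore gives
\begin{equation*}
\ex(a\gamma+Ch^{q})=O(N^{5mq-k})\quad\text{for all }C\geq N^{2mq}.
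\end{equation*}
Since $k$ is arbitrary and $m$ is fixed, this proves the first statement.

If $\gamma$ is not a Hodge class, choose a closed $2p$-form $\eta$ of pure type different from $(p,p)$ with $\int_{X}\gamma\,\eta\neq0$. It vanishes on complex subspaces. By the normal form of a real subspace in terms of its K\"ahler angles $\theta_{j}$ \cite[II.6]{HL}, a unit conormal has $W=1-\prod\cos\theta_{j}$. So the value of $\eta$ on the subspace is $O(\sqrt{W})$. Apply the Cauchy-Schwarz inequality to a mass minimizer $Z$ in the class $\alpha=a\gamma+Ch^{q}$. We obtain
\begin{equation*}
\Big|a\int_{X}\gamma\,\eta\Big|^{2}=\Big|\int_{Z}\eta\Big|^{2}\leq c\,\mathbf{M}(Z)\ex(\alpha).
\end{equation*}
Since $\mathbf{M}(Z)=O(C)+\ex(\alpha)$, this gives the lower bound.
\end{proof}

\appendix
\section{Slow Summation}

In this appendix we show that algebraic and completed tensor products become the same once sums with a slow number of terms are allowed.

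A \textit{slow set} $P$ is a sequence of finite sets $P_{N}$ of slow cardinality. Maps, subsets, products and disjoint unions are taken termwise. A \textit{system} is a contravariant functor $F$ from slow sets to $\F$-vector spaces which takes finite disjoint unions to direct sums. A system is also covariant for injections, by extension by zero.

Let $\F_{P}$ be the ring of functions $\coprod_{N}P_{N}\to\F$ which take finitely many values. It is a filtered union of finite products of copies of $\F$, and $F(P)$ is a module over it. So the tensor product of systems
\begin{equation*}
(F\otimes G)(P)=F(P)\otimes_{\F_{P}}G(P)
\end{equation*}
is exact in each variable.

A complex Fr\'echet space $V$ defines a system, also written $V$. Take the functions $\coprod_{N}P_{N}\to V$ for which the maximum over $P_{N}$ of each continuous seminorm is slow. Then $V(P)$ is the quotient of this space by the functions for which all these maxima are negligible.

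Let $\Pi=\bigcup_{r}\Z^{r}$. Let $F_{r}$ be the colimit of $F(P)$ over the slow sets $P\subseteq\Z^{r}$ and put $F_{\infty}=\colim_{r}F_{r}$. The group $\Pi$ acts on $F_{\infty}$ by translation. This construction uses only the functoriality for injections. Define
\begin{equation*}
H_{*}(F)=H_{*}(\Pi,F_{\infty})=\colim_{r}H_{*}(\Z^{r},F_{r}).
\end{equation*}
These groups have long exact sequences and commute with filtered colimits. A map $F\to G$ is an \textit{equivalence} if $H_{*}(F\otimes E)\to H_{*}(G\otimes E)$ is bijective for every system $E$.

Let $L$ be a slow sequence of integers and let $I$ be the slow set $\{0,\dots,L\}$. A \textit{homotopy} is a map of systems $h=(h_{i})_{i\in I}:F\to G(-\times I)$ such that $h_{i}=h_{i-1}$. This means that the restrictions of $h$ along the two maps $i\mapsto i$ and $i\mapsto i-1$ from $\{1,\dots,L\}$ to $I$ agree. It does not force $h_{0}=h_{L}$, because $L$ may be unbounded.

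\begin{lemma}\label{htpy}
The two ends $h_{0}$ and $h_{L}$ of a homotopy induce the same map $H_{*}(F\otimes E)\to H_{*}(G\otimes E)$.
\end{lemma}
\begin{proof}
Tensoring with the pullback $E\to E(-\times I)$ gives a homotopy again, so we may omit $E$. Subtracting the pullback of $h_{L}$, we may assume that $h_{L}=0$.

Extension by zero in the last coordinate turns $h$ into a $\Z^{r}$-equivariant map $\tilde{h}:F_{r}\to G_{r+1}$. If $T$ is the last generator of $\Z^{r+1}$, then $(1-T)\tilde{h}$ is the composite of $h_{0}$ with $G_{r}\to G_{r+1}$. But $1-T$ acts as zero on $H_{*}(\Z^{r+1},G_{r+1})$.
\end{proof}

\begin{lemma}\label{digits}
For every Fr\'echet space $W$ the multiplication $\mu:\C\otimes W\to W$ is an equivalence.
\end{lemma}
\begin{proof}
The map $\sigma(w)=1\otimes w$ is a section, so we must show that $1-\sigma\mu$ induces zero on homology.

Let $\C_{b}\subseteq\C$ be the subsystem given by bounded functions. The system $\C$ is the filtered union of the subsystems $2^{\ell}\C_{b}$, where $\ell$ is a sequence of nonnegative integers with $2^{\ell}$ slow. On $2^{\ell}\C_{b}\otimes W$ the formula
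\begin{equation*}
c\otimes w\mapsto2^{-i}c\otimes2^{i}w,\qquad0\leq i\leq\ell,
\end{equation*}
is a homotopy, compatible with $\mu$, from the inclusion to a map into $\C_{b}\otimes W$. So it is enough to treat $\C_{b}\otimes W$.

For $z\in\C$ let $\{z\}$ be the difference between $z$ and a nearest Gaussian integer, chosen once and for all. Put $L=\lceil\log^{2}N\rceil$. For a bounded function $c$ define
\begin{equation*}
h_{i}(c\otimes w)=(1-\sigma\mu)\big(\{2^{i}c\}\otimes2^{-i}w\big),\qquad0\leq i\leq L.
\end{equation*}
The map $1-\sigma\mu$ kills every tensor whose first factor takes finitely many values in $\F$. The functions
\begin{equation*}
\{z+z'\}-\{z\}-\{z'\},\qquad\{\sqrt{-1}z\}-\sqrt{-1}\{z\}
\end{equation*}
are of this kind. It follows that $h$ is additive and $\F$-linear in $c$, and that $h_{i}=h_{i-1}$. Since it is defined pointwise, it is natural in $P$ and $\F_{P}$-bilinear.

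Suppose that $c$ is negligible. On the subset of $P\times I$ where $2^{i}|c|^{1/2}\leq1$ the first factor $\{2^{i}c\}$ is negligible. On the complement the second factor $2^{-i}w$ is negligible. So $h$ is a well defined homotopy on $\C_{b}\otimes W$.

Finally $h_{0}=1-\sigma\mu$ because $c-\{c\}$ takes finitely many values, and $h_{L}=0$ because $2^{-L}w$ is negligible. Apply Lemma \ref{htpy}.
\end{proof}

Let $J=\{1,\dots,L\}$ and put $F^{J}(P)=F(P\times J)$. Let $F[J]\subseteq F^{J}$ consist of the elements supported on a subset of $P\times J$ whose fibers over $P$ have bounded cardinality. Such a subset is a finite disjoint union of graphs over subsets of $P$. It follows that $F[J]=F\otimes\F[J]$, where $\F$ denotes the system $P\mapsto\F_{P}$.

\begin{lemma}\label{sum}
The inclusion $F[J]\to F^{J}$ is an equivalence.
\end{lemma}
\begin{proof}
Let $h_{i}$ be multiplication by the indicator function of $\{j\in J:j>i\}$, for $0\leq i\leq L$. This map preserves $F[J]$, and $h_{i-1}-h_{i}$ is supported on the graph $j=i$. So $h$ induces a homotopy from the identity to zero on $F^{J}/F[J]$.
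\end{proof}

\begin{proposition}\label{tensor}
Let $V$ be a complemented subspace of $s$ and $W$ a Fr\'echet space. Then the map of systems $V\otimes W\to V\hot W$ is an equivalence.
\end{proposition}
\begin{proof}
Retracts of equivalences are equivalences, so we may assume that $V=s$. Then $V\hot W$ is the space $s(W)$ of rapidly decreasing sequences in $W$.

We claim that the system $s(W)$ is the filtered union of the systems $W^{J}$. Let $(f_{j})_{j\geq1}$ represent an element of $s(W)(P)$, and let $\|\cdot\|_{r}$ be increasing seminorms defining the topology of $W$. For fixed $r$ we have $\sup_{j}j^{r^{3}}\|f_{j}\|_{r}\leq N$ on $P_{N}$ when $N$ is large. So this also holds with $r=r(N)$ tending to infinity slowly enough. Then $L=\lceil N^{1/r}\rceil$ is slow, and $j^{r}\|f_{j}\|_{r}\leq N^{2-r^{2}}$ for $j>L$. The tail beyond $L$ is therefore negligible, which proves the claim.

In particular $s$ is the union of the systems $\C^{J}$. It remains to see that the right vertical arrow of
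\begin{equation*}
\xymatrix{
\C[J]\otimes W\ar[r]\ar[d] & \C^{J}\otimes W\ar[d]\\
W[J]\ar[r] & W^{J}
}
\end{equation*}
is an equivalence. The horizontal arrows are equivalences by Lemma \ref{sum}. The left vertical arrow is $\mu\otimes\F[J]$, which is an equivalence by Lemma \ref{digits}.
\end{proof}

\begin{thebibliography}{FHW}
\bibitem[Be]{Be} A. Beilinson, \emph{Remarks on Grothendieck's standard conjectures}, Regulators, Contemp. Math. 571, 2012.
\bibitem[BEK]{BEK} S. Bloch, H. Esnault and M. Kerz, \emph{Deformation of algebraic cycle classes in characteristic zero}, Algebr. Geom. 1 (2014).
\bibitem[CS]{CS} D. Clausen and P. Scholze, \emph{Analytic stacks}, lecture course, IH\'ES and Bonn, 2023--24.
\bibitem[Co]{Co} A. Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES 62 (1985).
\bibitem[CGM]{CGM} A. Connes, M. Gromov and H. Moscovici, \emph{Conjecture de Novikov et fibr\'es presque plats}, C. R. Acad. Sci. Paris 310 (1990).
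\bibitem[CT]{CT} G. Corti\~nas and A. Thom, \emph{Comparison between algebraic and topological $K$-theory of locally convex algebras}, Adv. Math. 218 (2008).
\bibitem[CW]{CW} G. Corti\~nas and C. Weibel, \emph{Relative Chern characters for nilpotent ideals}, Algebraic Topology, Abel Symp. 4, 2009.
\bibitem[Do]{Do} S. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996).
\bibitem[EL]{EL} R. Exel and T. Loring, \emph{Invariants of almost commuting unitaries}, J. Funct. Anal. 95 (1991).
\bibitem[Fe]{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem[FG]{FG} J. Fernando and R. Ghiloni, \emph{Smooth approximations in PL geometry}, Amer. J. Math. 144 (2022).
\bibitem[FHW]{FHW} E. Friedlander, C. Haesemeyer and M. Walker, \emph{Techniques, computations, and conjectures for semi-topological $K$-theory}, Math. Ann. 330 (2004).
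\bibitem[FM]{FM} E. Friedlander and B. Mazur, \emph{Filtrations on the homology of algebraic varieties}, Mem. Amer. Math. Soc. 529, 1994.
\bibitem[FW1]{FW1} E. Friedlander and M. Walker, \emph{Semi-topological $K$-theory using function complexes}, Topology 41 (2002).
\bibitem[FW2]{FW2} E. Friedlander and M. Walker, \emph{Rational isomorphisms between $K$-theories and cohomology theories}, Invent. Math. 154 (2003).
\bibitem[FW3]{FW3} E. Friedlander and M. Walker, \emph{Semi-topological $K$-theory}, Handbook of $K$-theory, Springer, 2005.
\bibitem[Go]{Go} T. Goodwillie, \emph{Relative algebraic $K$-theory and cyclic homology}, Ann. of Math. 124 (1986).
\bibitem[Gr]{Gr} A. Grothendieck, \emph{Hodge's general conjecture is false for trivial reasons}, Topology 8 (1969).
\bibitem[HK]{HK} R. Harvey and A. Knapp, \emph{Positive $(p,p)$ forms, Wirtinger's inequality, and currents}, Value distribution theory, Part A, Dekker, 1974.
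\bibitem[HL]{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982).
\bibitem[HV]{HV} J. Heller and M. Voineagu, \emph{Vanishing theorems for real algebraic cycles}, Amer. J. Math. 134 (2012).
\bibitem[Ka]{Ka} M. Karoubi, \emph{Homologie cyclique et $K$-th\'eorie}, Ast\'erisque 149, 1987.
\bibitem[Ki]{Ki} J. King, \emph{The currents defined by analytic varieties}, Acta Math. 127 (1971).
\bibitem[La]{La} H. B. Lawson, \emph{The stable homology of a flat torus}, Math. Scand. 36 (1975).
\bibitem[Le]{Le} H. V. L\^e, \emph{Yang-Mills bar connections over compact K\"ahler manifolds}, arXiv:0805.0348.
\bibitem[Lo]{Lo} J.-L. Loday, \emph{Cyclic homology}, Springer, 1992.
\bibitem[Lor]{Lor} T. Loring, \emph{$K$-theory and asymptotically commuting matrices}, Canad. J. Math. 40 (1988).
\bibitem[Mi]{Mi} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Stud. 72, 1971.
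\bibitem[Pf]{Pf} M. Pflaum, \emph{On continuous Hochschild homology and cohomology groups}, Lett. Math. Phys. 44 (1998).
\bibitem[TT]{TT} R. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.
\bibitem[Vo]{Vo} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011).
\end{thebibliography}
\end{document}
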